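\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{mathtools,amsthm,amssymb,esint,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\tTr}{\widetilde{\Tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbbm 1}
\newcommand{\eps}{\epsilon}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

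\title{Spectrum and Fermi surface of periodic Dirac--Fock minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catto and Meng \cite{CM} showed that the Fermi level of a periodic Dirac--Fock minimizer is empty or completely filled when the coupling constant is small compared with the speed of light. We prove that, in the whole existence range of \cite{CMPS}, the mean-field operator has no singular continuous spectrum and the Fermi level of a metal is not an eigenvalue. Moreover, the Fermi surface is real-analytic outside a closed, relatively nowhere dense set of band crossings. No non-degeneracy of the bands is assumed. When there is no crossing at the Fermi level, the spectrum is purely absolutely continuous around it.

The proof treats the Fermi surface as the free boundary of an operator-valued unstable obstacle problem for the half-Laplacian.
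\end{abstract}

\section{Introduction}
The subject of this paper is the self-consistent operator of a relativistic crystal in its ground state, and above all its behaviour at the Fermi level.

In the Hartree--Fock (HF) theory of atoms and molecules, a minimizing density matrix is a projector \cite{Lieb}, and a gap separates the occupied levels from the empty ones \cite{BLLS}. A crystal need not have such a gap. Ghimenti and Lewin \cite{GL} proved that a minimizer of the periodic HF model of \cite{CLL} nevertheless satisfies
\[
\gamma=\one_{(-\infty,\nu)}(H_\gamma)+\eps\one_{\{\nu\}}(H_\gamma),\qquad \eps\in\{0,1\},
\]
where $H_\gamma$ is the mean-field operator. The last term appears because the spectral type of $H_\gamma$ is unknown. Without the exchange term, the fibers of $H_\gamma$ are polynomial in the quasi-momentum, and the spectrum is absolutely continuous by Thomas' theorem \cite{Thomas,CDL}. With it, the fibers depend on the unknown state, and \cite{GL} only gives their H\"older continuity. Singularities are indeed expected: Monkhorst's computation \cite{Monk} shows that exchange makes the density of states vanish at the Fermi level. On the other hand, the analysis of metals usually starts from a smooth Fermi surface. This is secured by two hypotheses at the Fermi level, namely the absence of band crossings and the absence of critical (van Hove) points; see \cite{CEGLL}.

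For heavy elements, the HF model is replaced by the Dirac--Fock (DF) model, whose energy is unbounded from below. S\'er\'e \cite{Sere} defined its ground state by minimizing over the density matrices that lie in the positive spectral subspace of their own mean-field operator $\D_\gamma$. Meng \cite{Meng} expanded the resulting energy to second order. Catto, Meng, Paturel and S\'er\'e \cite{CMPS} then constructed ground states for crystals. These solve
\[
\gamma=\one_{(0,\nu)}(\D_\gamma)+\delta,\qquad 0\le\delta\le\one_{\{\nu\}}(\D_\gamma).
\]
The work closest to ours is that of Catto and Meng \cite[Theorem 2.5]{CM}. They prove that $\delta=0$ or $\delta=\one_{\{\nu\}}(\D_\gamma)$, under additional conditions which include the smallness of $\alpha/c$. Here $\alpha$ is the coupling constant and $c$ is the speed of light.

In the present paper we drop these conditions and go beyond the alternative. We show that $\D_\gamma$ never has singular continuous spectrum, and that $\one_{\{\nu\}}(\D_\gamma)=0$ for every metal. We then study the set of quasi-momenta at which the level $\nu$ is attained. Away from band crossings it is a real-analytic surface, although the bands are not even Lipschitz on it. Thus, for a metallic DF minimizer, the second hypothesis of \cite{CEGLL} is not needed to obtain a smooth Fermi surface.

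\section{The periodic DF model and the main results}
We use the model and the units of \cite{CM}. Nuclei of charge $z\ge0$ occupy the lattice $\ell\mathbb Z^3$, whose cell is $Q_\ell$. There are $q>0$ electrons per cell, and $q$ need not be an integer. The free Dirac operator is $\D=-ic\,\ba\cdot\nabla+c^2\boldsymbol\beta$, and $G_\ell$ is the periodic Coulomb potential with mean zero. We set $\Lambda^*=\frac{2\pi}{\ell}\mathbb Z^3$ and identify the Brillouin zone $Q_\ell^*$ with $\T=\R^3/\Lambda^*$.

\subsection{Functional framework}
Let $h$ be an operator on $L^2(\R^3;\CC^4)$ commuting with the lattice translations, with Floquet fibers $h_\xi$. We work with the operators $h(\xi)=e^{-i\xi\cdot x}h_\xi e^{i\xi\cdot x}$, $\xi\in\R^3$. They act on the fixed space $\mathfrak h=L^2_{\rm per}(Q_\ell;\CC^4)$ and satisfy
\begin{equation}\label{eq:cov}
h(\xi+K)=e^{-iK\cdot x}h(\xi)e^{iK\cdot x},\qquad K\in\Lambda^*.
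\end{equation}
The trace per cell is $\tTr\, h=\fint_\T\Tr h(\xi)\,d\xi$. Let $Y$ be the space of bounded self-adjoint periodic operators, and let $X$ be the space defined by the norm
\[
\|h\|_X=\fint_\T\|h\|_{X(\xi)}\,d\xi,\qquad
\|h\|_{X(\xi)}=\big\||\D(\xi)|^{1/2}h(\xi)|\D(\xi)|^{1/2}\big\|_{\mathfrak S_1}.
\]
We write
\[
k(\xi)=\frac1{2\pi^2\,\xi\cdot\xi},\qquad \I u(\xi)=\int_{\R^3}k(\xi-\eta)u(\eta)\,d\eta,
\]
so that $\I=(-\Delta_\xi)^{-1/2}$. Integrals of operators are understood in the weak sense.

\subsection{The periodic DF ground states}
For $h\in X\cap Y$ with density $\rho_h$, set
\[
V_h=\rho_h*G_\ell-W_h,\qquad W_h(\xi)=\I h(\xi).
\]
This $W_h$ is the exchange operator of \cite{CMPS,CM}: by \eqref{eq:cov}, the sum over $\Lambda^*$ and the integral over $Q^*_\ell$ in their formula combine into one integral over $\R^3$. The energy and the mean-field operator are
\[
\mathcal E(\gamma)=\tTr[(\D-zG_\ell)\gamma]+\frac\alpha2\tTr[V_\gamma\gamma],\qquad
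\D_\gamma=\D-zG_\ell+\alpha V_\gamma .
\]
With $P^+_\gamma=\one_{(0,\infty)}(\D_\gamma)$, a ground state is a minimizer of $\mathcal E$ on
\[
\Gamma_q^+=\{\gamma\in X\cap Y:\ 0\le\gamma\le1,\ \tTr\,\gamma=q,\ \gamma=P_\gamma^+\gamma P_\gamma^+\}.
\]
We isolate what is needed from the existence theory.

\begin{assumption}\label{ass}
We have $\alpha>0$, and $\gamma_*$ is a ground state with the following properties.
\begin{enumerate}
\item The operator $H:=\D_{\gamma_*}$ is self-adjoint on $H^1(\R^3;\CC^4)$, and $0\notin\sigma(H)$.
\item For some $\nu>0$, $\gamma_*=\one_{(0,\nu)}(H)+\delta$ with $0\le\delta\le\one_{\{\nu\}}(H)$.
\item The map $1-\mathcal K$ is invertible on $Y$, where
\[
\mathcal KA=V_{\dot P(A)\gamma_*+\gamma_*\dot P(A)},\qquad
\dot P(A)=\frac{d}{dt}\one_{(0,\infty)}(H+t\alpha A)\Big|_{t=0}.
\]
\end{enumerate}
\end{assumption}

The ground states of \cite{CMPS} satisfy Assumption \ref{ass} in the entire range of the existence theorem proved there. So do the minimizers in \cite[Theorem 2.5]{CM}. Both facts are checked in Appendix \ref{app:A}.

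\subsection{Main results}
Let $\lambda_1(\xi)\le\lambda_2(\xi)\le\cdots$ be the positive eigenvalues of $H(\xi)$. They are continuous on $\T$. Set
\[
n(\xi)=\dim\ker(H(\xi)-\nu),\qquad F=\{\xi\in\T:\ n(\xi)\ge1\}.
\]

\begin{definition}
The \emph{Fermi surface} $\Sigma\subset F$ is the set of points having no neighbourhood on which $\Tr\gamma_*(\xi)$ is a.e.\ constant. We call $\gamma_*$ \emph{metallic} if $\Sigma\ne\emptyset$. A point $\xi_0\in F$ is \emph{unsplit} if, for a.e.\ $\xi$ near $\xi_0$, the bands $\lambda_j$ with $\lambda_j(\xi_0)=\nu$ are either all below $\nu$ or all above $\nu$ at $\xi$.
\end{definition}

\begin{theorem}[Properties of the spectrum]\label{th:spec}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}
\item The operator $\D_{\gamma_*}$ has no singular continuous spectrum. The maps $\xi\mapsto\gamma_*(\xi)$ and $\xi\mapsto W_{\gamma_*}(\xi)$ are real-analytic in norm on an open set of full measure, which contains the complement of $F$.
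\item If $\gamma_*$ is metallic, then $\nu$ is not an eigenvalue of $\D_{\gamma_*}$, and $\gamma_*=\one_{(0,\nu)}(\D_{\gamma_*})$.
\item If $\nu$ is an eigenvalue, then $q$ is an integer, one of the bands $\lambda_q,\lambda_{q+1}$ is identically equal to $\nu$, and $\delta\in\{0,\one_{\{\nu\}}(\D_{\gamma_*})\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Properties of the Fermi surface]\label{th:fermi}
Under Assumption \ref{ass}, let $\gamma_*$ be metallic.
\begin{enumerate}
\item Near every unsplit point $\xi_0$, the sets $F$ and $\Sigma$ coincide and form a real-analytic surface. If $\lambda_j(\xi_0)=\nu$, then near $\xi_0$ the band $\lambda_j$ is locally Lipschitz off $F$, and
\begin{equation}\label{eq:vel}
\nabla\lambda_j(\xi)=\frac\alpha\pi\,\big|\log\dist(\xi,F)\big|\,\mathbf n+O(1)\qquad\text{a.e.}
\end{equation}
Here $\mathbf n$ is the unit normal at the nearest point of $F$, directed towards the empty side.
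\item The unsplit points form a relatively open and dense subset of $\Sigma$.
\item If all points of $F$ are unsplit, then the spectrum of $\D_{\gamma_*}$ is purely absolutely continuous in a neighbourhood of $\nu$. There the measure $J\mapsto\tTr\,\one_J(\D_{\gamma_*})$ has the density
\[
\frac{\pi+o(1)}{\alpha\,|Q_\ell^*|\,\big|\log|\lambda-\nu|\big|}\int_Fn\,d\mathcal H^2,\qquad\lambda\to\nu .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Parts 2 and 3 of Theorem \ref{th:spec} contain the main theorem of \cite{CM}. They also show that $\gamma_*$ is metallic whenever $q$ is not an integer or $\max\lambda_q>\min\lambda_{q+1}$. In a metal $|F|=0$, so a point of $F$ is unsplit unless two bands meet there at the level $\nu$ without coinciding nearby. Simple bands and Kramers-degenerate bands are therefore both covered.
\end{remark}

\begin{remark}
We do not prove that the whole spectrum is absolutely continuous, which is the question raised for the HF operator in \cite{GL,CM}. By Theorem \ref{th:spec}, only eigenvalues remain to be excluded. Nor do we prove that the split points of $\Sigma$ have zero area.
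\end{remark}

The proofs start from the identity $W_{\gamma_*}=(-\Delta_\xi)^{-1/2}\gamma_*$. Near an unsplit point it reduces, up to more regular terms, to the equation $(-\Delta)^{1/2}U=\one_{\{U>0\}}$. This is the critical case of the fractional unstable obstacle problem \cite{ASVG}; see \cite{MW} for the local problem. The main step is to show that it has no minimizing blow-up with linear growth in $\R^3$. Analyticity then follows from the ellipticity of an operator of logarithmic order on the surface.

\textit{Organisation.} Section \ref{sec:3} states a second-order inequality, which is our only use of minimality. Theorems \ref{th:spec} and \ref{th:fermi} are proved in Sections \ref{sec:4} and \ref{sec:5}. The two main propositions of Section \ref{sec:5} are established in Sections \ref{sec:6} and \ref{sec:7}, and the second-order inequality in Section \ref{sec:8}. Auxiliary results are collected in the appendices.

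\section{The exchange term and a second-order inequality}\label{sec:3}
From now on $\gamma=\gamma_*$ and $W=W_{\gamma_*}$. The positive constants $C$ and $c_0$ may depend on $\gamma$ and on all the parameters of the model. We have
\[
H(\xi)=H_0+c\,\ba\cdot\xi-\alpha W(\xi),
\]
where $H_0$ is independent of $\xi$ and has compact resolvent. The next lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item For $h\in X\cap Y$ and $\xi\in\R^3$,
\begin{equation}\label{eq:V}
\Big\|V_h(\xi)+\int_{|\eta-\xi|<\pi/\ell}k(\xi-\eta)h(\eta)\,d\eta\Big\|\le C\|h\|_X.
\end{equation}
\item If $0\le\psi\le1$ has compact support and equals $1$ on an open set, then $W-\I(\psi\gamma)$ is real-analytic on that set.
\item The family $H(\xi)$ is log-Lipschitz: $\|H(\xi)-H(\eta)\|\le Cs|\log s|$ for $s=|\xi-\eta|\le\frac12$. Hence so are the bands and the spectral projectors of isolated groups of bands.
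\end{enumerate}
\end{lemma}

We call $h\in Y$ \emph{admissible} if $0\le\gamma+h\le\one_{(0,\nu+1]}(H)$. Its fibers then have norm at most $1$ and uniformly bounded rank, and $\|h\|_{X(\xi)}\le C\|h(\xi)\|$. We say that $h$ is carried by $S\subset\T$ if $h(\xi)=0$ off $S$. Define
\[
\mathcal X(h)=\int_{Q^*_\ell}\int_{|\eta-\xi|<\pi/\ell}k(\xi-\eta)\Tr[h(\xi)h(\eta)]\,d\eta\,d\xi,\qquad
\mathcal R(h)=\iint_{\T\times\T}\frac{\|h(\xi)\|\,\|h(\eta)\|}{\dist(\xi,\eta)}\,d\xi\,d\eta .
\]

\begin{theorem}[Second-order inequality]\label{th:second}
There are $m_0,C>0$ such that every admissible $h$ with $\tTr\,h=0$, carried by a set of measure at most $m_0$, satisfies
\begin{equation}\label{eq:second}
\int_\T\Tr[(H-\nu)h]\,d\xi\ \ge\ \frac\alpha2\,\mathcal X(h)-C\,\mathcal R(h).
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec:8}. This inequality plays the role of \cite[Theorem 3.3]{CM}. Its error term is less singular than the exchange term, and this is why no smallness of $\alpha/c$ is required. If $h$ is carried by $S$, then $\mathcal R(h)\le C|S|^{5/3}$. If $h_1,h_2$ are admissible and carried by $S_1,S_2$, and if $h_2\ge0$ or $h_2\le 0$, then
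\begin{equation}\label{eq:cross}
\mathcal X(h_1+h_2)\ge\mathcal X(h_1)-C|S_1||S_2|\dist(S_1,S_2)^{-2}.
\end{equation}

\section{Properties of the spectrum}\label{sec:4}
\subsection{Analyticity with respect to the quasi-momentum}
We use Angenent's parameter trick \cite{Ang}, with localized translations as in \cite{EPS}. For $\xi\in\CC^3$ and $w\in\mathcal B(\mathfrak h)$, set $H[\xi,w]=H_0+c\,\ba\cdot\xi-\alpha w$. The Riesz projector of an isolated group of eigenvalues is holomorphic in $(\xi,w)$. If $\Xi:\R^3\to\CC^3$ satisfies $\|\nabla\Xi-1\|_\infty\le\frac14$, then $|k(\Xi(x)-\Xi(y))|\le3k(x-y)$, and we set
\[
\mathcal T[\Xi,\Phi](x)=\int k(\Xi(x)-\Xi(y))\,\Phi(y)\,dy .
\]
For real $\Xi$, a change of variables gives
\begin{equation}\label{eq:change}
(\I u)\circ\Xi=\mathcal T\big[\Xi,(\det\nabla\Xi)\,u\circ\Xi\big].
\end{equation}

\begin{lemma}\label{lem:ana}
Suppose that, a.e.\ near $\xi_0$, $\gamma(\xi)$ is the projector on the first $j$ positive bands, where $j=0$ or $\lambda_j(\xi_0)<\lambda_{j+1}(\xi_0)$. Then $W$ and $\gamma$ are real-analytic near $\xi_0$.
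\end{lemma}
\begin{proof}
Near $\xi_0$ we have $\gamma(\xi)=\Pi[\xi,W(\xi)]$ for a Riesz projector $\Pi$. Let $B=B(\xi_0,2r)$ and $W_{\rm out}=W-\I(\one_B\gamma)$. Choose $\chi\in C_c^\infty(B(\xi_0,r))$ with $\chi(\xi_0)=1$, and put $\Xi_a(x)=x+a\chi(x)$ for small $a\in\CC^3$. For $v$ continuous and vanishing outside $B(\xi_0,r)$, define on this ball
\[
\mathcal F(a,v)=W+v-W_{\rm out}\circ\Xi_a-\mathcal T\big[\Xi_a,\one_B(\det\nabla\Xi_a)\,\Pi[\Xi_a,W+v]\big].
\]
By Lemma \ref{lem:W}, $\mathcal F$ is holomorphic near $(0,0)$ for the supremum norm. Since $\int_Bk(x-y)\,dy\le Cr$, we have $\|\partial_v\mathcal F(0,0)v\|_\infty\ge\frac12\|v\|_\infty$ for small $r$. For real $a$, the function $v_a=W\circ\Xi_a-W$ tends to $0$ with $a$, and $\mathcal F(a,v_a)=0$ by \eqref{eq:change}. Lemma \ref{lem:IFT} shows that $v_a(\xi_0)=W(\xi_0+a)-W(\xi_0)$ is analytic in $a$.
\end{proof}

\subsection{The Fermi level}
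We begin with an elementary geometric fact.

\begin{lemma}\label{lem:lines}
Let $B$ be an open ball and $O\subset B$ a non-empty open set with $|B\setminus O|>0$. There are $c_0,s_0>0$ such that, for every non-increasing $\phi\ge0$,
\[
\int_O\phi\big(\dist(\xi,B\cap\partial O)\big)\,d\xi\ge c_0\int_0^{s_0}\phi(s)\,ds .
\]
\end{lemma}
\begin{proof}
Take a ball $B(\xi_1,2s_0)\subset O$ and a density point $\xi_2$ of $B\setminus O$. The lines parallel to $\xi_2-\xi_1$ that meet both $B(\xi_1,s_0)$ and $B\setminus O$ form a set of positive measure. Each of them contains a segment in $O$ of length $s_0$ with an endpoint in $B\cap\partial O$. We conclude by Fubini's theorem.
\end{proof}

Suppose that $\{\pm(\lambda_j-\nu)>0\}$ is neither empty nor of full measure. Since $\lambda_j$ is log-Lipschitz, the lemma, applied in a ball containing $Q_\ell^*$, gives
\begin{equation}\label{eq:lower}
|\{0<\pm(\lambda_j-\nu)<\eps\}|\ge c_0\,\eps/|\log\eps|\qquad\text{for small }\eps>0.
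\end{equation}
We compare this with a quantitative form of the concentration argument of \cite{GL}.

\begin{lemma}\label{lem:flat}
If $\delta\ne0$, then $\delta=\one_{\{\nu\}}(H)$ and $|\{0<\lambda_j-\nu<\eps\}|\le C\eps^3$ for all $j$ and small $\eps$. If $\delta\ne\one_{\{\nu\}}(H)$, then $\delta=0$ and $|\{0<\nu-\lambda_j<\eps\}|\le C\eps^3$.
\end{lemma}
\begin{proof}
Let $\delta\ne0$. There are $t\in(0,1]$, a set $Z\subset Q_\ell^*$ of positive measure and measurable unit vectors $u(\xi)$ such that $t\kb uu\le\delta$ on $Z$. As $\mathfrak h$ is separable, we can shrink $Z$ so that $|\langle u(\xi),u(\eta)\rangle|\ge\frac12$ on $Z\times Z$. Fix two distinct density points of $Z$.

Let $0\le\eps\le1$. Suppose that on a set $S\subset\T$ there are measurable unit vectors $v(\xi)$ with $t\kb vv\le\one_{[\nu,\nu+\eps]}(H)-\delta$. At least half of $S$ lies at a fixed positive distance from one of the two density points, say $\xi_1$. Let $0<m\le\min(m_1,|S|/2)$, where $m_1$ is small and independent of $S$ and $\eps$. Choose a set $S'$ in that half and a set $Z'\subset Z\cap B(\xi_1,m^{1/3})$, both of measure $m$. Applying \eqref{eq:second} and \eqref{eq:cross} to $h=t\one_{S'}\kb vv-t\one_{Z'}\kb uu$, we find
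\[
t\eps m\ge c_0t^2m^{4/3}-Cm^{5/3}.
\]
Hence $m\le C\eps^3$ if $m_1$ is small enough, and so $|S|\le C\eps^3$ for small $\eps$. The case $\eps=0$, in which $t$ may be taken arbitrarily small, gives $\delta=\one_{\{\nu\}}(H)$. Taking for $v$ an eigenvector of $\lambda_j$ gives the measure bound. The second assertion follows by exchanging particles and holes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spec}]
Suppose first that $\nu$ is an eigenvalue, that is, $|F|>0$. By Lemma \ref{lem:flat}, $\delta$ is $\one_{\{\nu\}}(H)$ or $0$. The two cases are symmetric, and we treat the first. By Lemma \ref{lem:flat} and \eqref{eq:lower}, each set $\{\lambda_j>\nu\}$ is empty or has full measure. Thus $\gamma(\xi)$ is a projector of a.e.\ constant rank. This rank is $q$, the state is not metallic, $\lambda_q\le\nu$ everywhere and $\lambda_{q+1}>\nu$ a.e.

By Lemma \ref{lem:ana}, $W$ and $\gamma$ are analytic on $\Omega=\{\lambda_{q+1}>\nu\}$. By Lemmas \ref{lem:W} and \ref{lem:flat}, the $r$-neighbourhood of $\T\setminus\Omega$ has measure $O(r^3|\log r|^3)$. So $\T\setminus\Omega$ has Hausdorff dimension zero, and $\Omega$ is connected. The set $F\cap\Omega$ has positive measure and is locally the zero set of an analytic function. Hence $\Omega\subset F$, and $\lambda_q\equiv\nu$. This proves parts 2 and 3.

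If $|F|=0$, we apply Lemma \ref{lem:ana} on $\Omega=\T\setminus F$ instead. In both cases $H(\xi)$ is analytic on an open set of full measure, and we finish by a classical argument (see \cite{FS}). Locally in $\Omega$, the eigenvalues in a bounded window are the roots of a monic polynomial with analytic coefficients. Outside a proper analytic subset, these roots have locally constant multiplicities and are analytic. Up to a null set, $\T$ is therefore a countable union of balls on which a given band, positive or negative, is analytic. On each ball, either the band is constant, and its value is an eigenvalue of $H$, or its gradient is non-zero a.e. It follows that $\one_N(H)=0$ for every Borel null set $N\subset\R$ containing no eigenvalue.
\end{proof}

In a metal, the charge constraint can be removed from \eqref{eq:second} at small scales.

\begin{lemma}\label{lem:local}
Let $\gamma$ be metallic. If $h$ is admissible and carried by a ball $B$ of small radius $r$, then
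\[
\int_B\Tr[(H-\nu)h]\,d\xi\ge\frac\alpha2\iint_{B\times B}k(\xi-\eta)\Tr[h(\xi)h(\eta)]\,d\xi\,d\eta-Cr^{17/4}.
\]
\end{lemma}
\begin{proof}
As $|F|=0$ and $\Sigma\neq\emptyset$, some band $\lambda_j$ takes values on both sides of $\nu$. Thus \eqref{eq:lower} holds with both signs, and we use it with $\eps=r^{5/4}$. The charge $m=\int\Tr h$ is $O(r^3)$. So there is a set $S$ of measure $|m|$, at distance at least $r^{1/2}$ from $B$, on which $|\lambda_j-\nu|<\eps$ and $\nu-\lambda_j$ has the sign of $m$. Let $v$ be a unit eigenvector of $\lambda_j$. Apply \eqref{eq:second} and \eqref{eq:cross} to $h-\operatorname{sgn}(m)\one_S\kb vv$. The errors are $O(\eps r^3+r^5)$.
\end{proof}

\section{Properties of the Fermi surface}\label{sec:5}
In Sections \ref{sec:5}--\ref{sec:7}, $\gamma$ is metallic.

\subsection{Reduction to a free boundary problem}
Fix an unsplit point and take it as the origin. Let $n=n(0)$. In a small ball $B$ around $0$, the $n$ bands passing through $\nu$ at $0$ stay in $(0,\nu+1)$ and remain separated from the others. Let $\Pi(\xi)$ be their spectral projector, and $\Pi_<(\xi)$ that of the lower positive bands. Set
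\[
U=\frac1\alpha\Big(\nu-\frac1n\Tr[H\Pi]\Big),\qquad p=\one_{B\cap\{U>0\}} .
\]
Since the origin is unsplit, $\gamma=\Pi_<+p\,\Pi$ a.e.\ in $B$.

We shall use the following standard fact. A function having first-order Taylor expansions with a uniform remainder $O(|\eta-\xi|^{1+\beta})$ is locally $C^{1,\beta}$.

\begin{lemma}\label{lem:red}
Uniformly for $\xi,\eta$ in compact subsets of $B$,
\begin{equation}\label{eq:incr}
H(\eta)-H(\xi)=-\alpha\big(\I p(\eta)-\I p(\xi)\big)\Pi(\xi)+M(\xi)\cdot(\eta-\xi)+O(|\eta-\xi|^{3/2}),
\end{equation}
where $M(\xi)$ is a bounded triple of operators. Moreover, $b:=U-\I p$ belongs to $C^{1,1/2}_{\rm loc}(B)$.
\end{lemma}
\begin{proof}
For fixed $\xi$, write $\one_B\gamma=\one_B\Pi_<(\xi)+p\,\Pi(\xi)+\Phi$, where $\|\Phi(y)\|\le C|y-\xi|^{1/2}\one_B(y)$. Splitting the integrals at $|y-\xi|=2|\eta-\xi|$ gives
\[
\I\Phi(\eta)-\I\Phi(\xi)=(\eta-\xi)\cdot\int\nabla k(\xi-y)\Phi(y)\,dy+O(|\eta-\xi|^{3/2}).
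\]
Both $\I\one_B$ and $W-\I(\one_B\gamma)$ are smooth in $B$, so \eqref{eq:incr} follows. By perturbation theory, the increment of $\Tr[H\Pi]$ is $\Tr[\Pi(\xi)(H(\eta)-H(\xi))]+O(\|H(\eta)-H(\xi)\|^2)$. Together with \eqref{eq:incr}, this gives a Taylor expansion of $b$ with remainder $O(|\eta-\xi|^{3/2})$.
\end{proof}

For $\xi$ near $0$ and small $r$, we deduce the scaling formula
\begin{equation}\label{eq:scale}
\frac{U(\xi+rx)-U(\xi)}r=L(\xi,r)\cdot x+\mathcal G[p(\xi+r\,\cdot)](x)+O(r^{1/2}|x|^{3/2}),
\end{equation}
where
\begin{align*}
L(\xi,r)&=\nabla b(\xi)+\int_{|y|>r}\frac{y}{\pi^2|y|^4}\,p(\xi+y)\,dy,\\
\mathcal G[\theta](x)&=\int_{\R^3}\Big(k(x-y)-k(y)-\one_{\{|y|>1\}}\frac{x\cdot y}{\pi^2|y|^4}\Big)\theta(y)\,dy .
\end{align*}
The kernel of $\mathcal G$ is $O(|y|^{-4})$ at infinity. As an $L^1$-valued function of $x$, it is locally log-Lipschitz. Hence $\mathcal G$ turns weak-$*$ convergence in $L^\infty$ into locally uniform convergence. Also $\mathcal G[1](x)=\lim_{R\to\infty}(\I\one_{B_R}(x)-\I\one_{B_R}(0))=0$, where $B_R=B(0,R)$.

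The vector $L(\xi,r)$ is the slope of $U$ at scale $r$. The main ingredient of Theorem \ref{th:fermi} is the following result, proved in Section \ref{sec:6}.

\begin{proposition}[No van Hove point]\label{prop:nondeg}
We have $\limsup_{r\to0}|L(0,r)|=\infty$.
\end{proposition}

\subsection{Regularity of the surface and the Fermi velocity}
We now follow the slope through the scales, in the spirit of \cite{ASW}. Write $\xi=(\xi',\xi_3)$.

\begin{lemma}\label{lem:C1}
After a rotation of the coordinates, there are $\beta_0\in(0,\frac12]$ and $f\in C^{1,\beta_0}$, with $f(0)=0$ and $\nabla f(0)=0$, such that $U(\xi)$ has the sign of $f(\xi')-\xi_3$ near $0$.
\end{lemma}
\begin{proof}
Let $U(\xi)=0$, $L=L(\xi,r)$ and $\hat L=L/|L|$. By \eqref{eq:scale},
\begin{equation}\label{eq:cone}
|U(\xi+r\omega)-rL\cdot\omega|\le Cr,\qquad\omega\in\mathbb S^2 .
\end{equation}
Consequently
\[
-r\partial_rL=\frac1{\pi^2}\int_{\mathbb S^2}\omega\,p(\xi+r\omega)\,d\omega=\frac{\hat L}\pi+O(|L|^{-1}).
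\]
By Proposition \ref{prop:nondeg}, there is a small $r_1$ for which $|L(\xi,r_1)|$ is as large as we wish at $\xi=0$, hence for $\xi$ near $0$. For $r\le r_1$ we then get $-r\partial_r|L|\ge\frac1{2\pi}$ and $|r\partial_r\hat L|\le C|L|^{-2}$. So $|L(\xi,r)|\ge c_0|\log r|$, and $\hat L(\xi,r)$ converges as $r\to0$, uniformly on $\{U=0\}$ near $0$. The limit is continuous in $\xi$, and we choose coordinates in which it equals $-e_3$ at $0$. By \eqref{eq:cone}, the set $\{U=0\}$ is near $0$ the graph of a function $f$, with $U>0$ below and $U<0$ above. The Lipschitz constant of $f$ tends to $0$ on shrinking neighbourhoods of $0$.

Fix $\xi$ on the graph near $0$. Let $s_j=2^{-j}s$ and $\eps_j=2^{-1-j\beta_0}$, with $s$ and $\beta_0$ small. We claim that there are $v_j\in\R^2$ such that
\begin{equation}\label{eq:camp}
|f(\xi'+x')-f(\xi')-v_j\cdot x'|\le\eps_js_j\qquad\text{for }|x'|\le s_j .
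\end{equation}
This holds for $j=0$ with $v_0=0$. Assume it up to $j$. Then $|v_i|\le1$ for $i\le j$, and $|v_i-v_{i+1}|\le3\eps_i\le3\cdot2^{(j-i)/2}\eps_j$ for $i<j$. Let $\theta$ be the indicator of $\{y_3<v_j\cdot y'\}$. It follows that $p(\xi+s_jy)=\theta(y)$ outside the set
\[
\{y:\ |y_3-v_j\cdot y'|\le C\eps_j(1+|y|)^{3/2}\},
\]
with $C$ independent of $j$, $s$ and $\beta_0$. (This set contains all $y$ with $|y|\ge2^j$.) For $|x|\le1$, the absolute value of the kernel of $\mathcal G$ has integral $O(\eps_j|\log\eps_j|)$ over this set. Moreover, $\mathcal G[\theta]$ is log-Lipschitz. It vanishes on the plane $x_3=v_j\cdot x'$, because there $\mathcal G[\theta]=\mathcal G[1-\theta]$ by reflection and $\mathcal G[1]=0$. If $|x|\le1$ and $U(\xi+s_jx)=0$, then \eqref{eq:scale} and $s_j^{1/2}\le\eps_j$ therefore give
\[
|\hat L(\xi,s_j)\cdot x|\le C\,\frac{\eps_j|\log\eps_j|}{|\log s_j|}\le C\Big(\beta_0+\frac1{|\log s|}\Big)\eps_j\le\frac{\eps_j}8 .
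\]
As $\hat L$ is close to $-e_3$, this is \eqref{eq:camp} at rank $j+1$. Finally, \eqref{eq:camp} implies $f\in C^{1,\beta_0}$.
\end{proof}

Let $\xi$ be near $0$, at distance $d>0$ from the graph. Let $\mathbf n$ be the upward normal at a nearest point. For $s>d$, the function $\omega\mapsto p(\xi+s\omega)$ differs from $\one_{\{\omega\cdot\mathbf n<0\}}$ on a set of measure $O(d/s+s^{\beta_0})$. As $p$ is constant on $B(\xi,d)$,
\[
\nabla\I p(\xi)=\int_{|y|>d}\frac{y}{\pi^2|y|^4}\,p(\xi+y)\,dy=-\frac{|\log d|}\pi\,\mathbf n+O(1).
\]
By \eqref{eq:incr}, $H$ is differentiable off the graph, and $\nabla H=\frac\alpha\pi|\log d|\,\mathbf n\,\Pi+O(1)$. The $n$ bands are thus locally Lipschitz there, with a.e.\ gradient $\frac\alpha\pi|\log d|\,\mathbf n+O(1)$. In particular, they increase strictly with $\xi_3$. They are at most $\nu$ below the graph and at least $\nu$ above it. So they equal $\nu$ exactly on the graph. We have shown that, near $0$,
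\begin{equation}\label{eq:graph}
F=\Sigma=\{\xi_3=f(\xi')\},
\end{equation}
and that \eqref{eq:vel} holds. The next result is proved in Section \ref{sec:7}.

\begin{proposition}[Analyticity]\label{prop:ana}
The function $f$ is real-analytic near $0$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:fermi}}
Part 1 follows from \eqref{eq:graph}, the computation preceding it, and Proposition \ref{prop:ana}.

\textbf{Part 2.} Openness is clear from the definition. For density we use a version of Overhauser's instability \cite{Over}. The multiplicity $n(\cdot)$ is upper semicontinuous and integer-valued. So its restriction to $\Sigma$ is locally constant on a dense, relatively open subset of $\Sigma$. Let $\xi_0$ belong to this subset, and suppose that it is split.

Let $\lambda_{i+1},\dots,\lambda_{i+n}$ be the bands equal to $\nu$ at $\xi_0$, and let $B$ be a small ball around $\xi_0$. All these bands equal $\nu$ on $\Sigma\cap B$. Since $\xi_0$ is split and $|F|=0$, there is $j$ with $i<j<i+n$ such that the open set
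\[
O=\{\xi\in B:\ \Tr\gamma=j\text{ a.e.\ near }\xi\}
\]
is non-empty. We have $B\cap\partial O\subset\Sigma$, and $|B\setminus O|>0$ because $\xi_0\in\Sigma$. The gap $g=\lambda_{j+1}-\lambda_j$ is log-Lipschitz, positive a.e.\ on $O$, and zero on $B\cap\partial O$. Lemma \ref{lem:lines} with $\phi(s)=1/(s|\log s|)$ gives $\int_Og^{-1}=\infty$.

Choose measurable unit eigenvectors $u,v$ of $\lambda_j,\lambda_{j+1}$. They range in a compact subset of $\mathfrak h$. By a finite partition, we find $O'\subset O$ with $\int_{O'}g^{-1}=\infty$ on which $\xi$, $u$ and $v$ oscillate as little as we wish. In particular, $Z=\kb uv+\kb vu$ satisfies $\Tr[Z(\xi)Z(\eta)]\ge1$ on $O'\times O'$. Let $\vartheta=g^{-1}\one_{O'\cap\{g>\eps\}}$ and $u_t=\cos(t\vartheta)u+\sin(t\vartheta)v$. Then
\[
h=\kb{u_t}{u_t}-\kb uu=t\vartheta Z+O(t^2)
\]
is admissible and traceless. Dividing \eqref{eq:second} by $t^2$ and letting $t\to0$, we obtain
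\[
\int\vartheta=\int g\vartheta^2\ge\iint\Big(\frac\alpha2k(\xi-\eta)-\frac C{|\xi-\eta|}\Big)\vartheta(\xi)\vartheta(\eta)\,d\xi\,d\eta\ge\Big(\int\vartheta\Big)^2,
\]
provided the diameter of $O'$ is small. Letting $\eps\to0$ gives $\int_{O'}g^{-1}\le1$, a contradiction.

\textbf{Part 3.} Now $F$ is a compact analytic surface, and the set of bands equal to $\nu$ is constant on each of its components. Energies close to $\nu$ are attained only by these bands, and only in a thin tubular neighbourhood of $F$. Use the coordinates $\xi+s\mathbf n(\xi)$, $\xi\in F$, in which the volume element is $(1+O(s))\,ds\,d\mathcal H^2$. By \eqref{eq:vel}, on a.e.\ normal line $\lambda_j$ is absolutely continuous, with
\[
\partial_s\lambda_j=\frac\alpha\pi\big|\log|s|\big|+O(1)=\Big(\frac\alpha\pi+o(1)\Big)\big|\log|\lambda_j-\nu|\big| .
\]
The change of variable $s\mapsto\lambda_j$ shows that $J\mapsto\tTr\,\one_J(H)$ is absolutely continuous near $\nu$, with the stated density. Since $\tTr\,\one_J(H)=0$ implies $\one_J(H)=0$, the spectrum is purely absolutely continuous there.\qed

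\section{Absence of van Hove points}\label{sec:6}
This section proves Proposition \ref{prop:nondeg}. Suppose, for a contradiction, that $|L(0,r)|\le M_0$ for all small $r$. Let $\mathcal M$ be the set of pairs $(u,\theta)$, where $\theta:\R^3\to[0,1]$ is measurable and $u(x)=\mathbf l\cdot x+\mathcal G[\theta](x)$ for some $\mathbf l\in\R^3$, such that
\begin{gather}
\Big|\mathbf l+\int\big(\one_{\{|y|>r\}}-\one_{\{|y|>1\}}\big)\frac{y\,\theta(y)}{\pi^2|y|^4}\,dy\Big|\le M_0\qquad\text{for all }r>0,\label{eq:M1}\\
-\int uh\ge\frac12\langle h,\I h\rangle\qquad\text{for all compactly supported $h$ with }0\le\theta+h\le1.\label{eq:M2}
\end{gather}
The set $\mathcal M$ is invariant under the dilations $(u,\theta)\mapsto(u(r\,\cdot)/r,\theta(r\,\cdot))$. It is compact for locally uniform convergence of $u$ and weak-$*$ convergence of $\theta$. Indeed, write $h=\one_{B_R}(\tilde\theta-\theta)$ with $\tilde\theta$ fixed. Then \eqref{eq:M2} passes to the limit, because $\I$ is compact on $L^2(B_R)$.

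The set $\mathcal M$ is not empty. By \eqref{eq:scale}, the pairs $(U(r\,\cdot)/r,p(r\,\cdot))$ have a limit point as $r\to0$, and it satisfies \eqref{eq:M1}. To get \eqref{eq:M2}, apply Lemma \ref{lem:local} to $\one_{B_{Rr}}(\tilde\theta(\cdot/r)-p)\Pi$ and divide by $n\alpha r^4$. Here we use $\Tr[(H-\nu)\Pi]=-n\alpha U$ and $\Tr[\Pi(\xi)\Pi(\eta)]=n+o(1)$.

For $(u,\theta)\in\mathcal M$, inequality \eqref{eq:M2} forces $\theta=1$ a.e.\ on $\{u\ge0\}$ and $\theta=0$ a.e.\ on $\{u\le0\}$. Hence \emph{$\theta$ is never constant}, for otherwise $u$ would be linear and of one strict sign a.e. We shall contradict this.

\subsection{A stability inequality}
Fix $(u,\theta)\in\mathcal M$ and a unit vector $e$. Let $\vartheta=\psi\theta$, where $\psi\in C_c^\infty(B_4;[0,1])$ equals $1$ on $B_3$. Then $u=\I\vartheta+b_\theta$, where $b_\theta$ is smooth in $B_3$, with derivatives bounded on $B_2$ uniformly over $\mathcal M$. The comparison with unions and intersections in the next proof, and the resulting $BV$ bound, follow the method of Savin and Valdinoci \cite{SV} and of Cinti, Serra and Valdinoci \cite{CSV}.

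\begin{lemma}\label{lem:stab}
We have $\theta\in BV_{\rm loc}$ and $|\nabla\theta|(B_s)\le Cs^2$ for all $s>0$. With $\mu=\partial_e\vartheta$, every $0\le\phi\in C_c^\infty(B_2)$ satisfies
\begin{equation}\label{eq:stab}
\iint k(x-y)\phi(x)\phi(y)\,\big(d|\mu|\,d|\mu|-d\mu\,d\mu\big)\le\int\phi^2\,\partial_eb_\theta\,d\mu+\iint N_\phi\,d\mu\,d\mu,
\end{equation}
where $N_\phi(x,y)=\frac12k(x-y)(\phi(x)-\phi(y))^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:M2}, $\vartheta$ minimizes $\mathcal A(w)=-\int_{B_2}b_\theta w-\frac12\langle w,\I w\rangle$ among the functions $0\le w\le1$ equal to $\vartheta$ outside $B_2$. Let $\varphi_a$ be the flow of $\phi e$, and set $\vartheta_a=\vartheta\circ\varphi_a$ and $A(a)=\mathcal A(\vartheta_a)$. After a change of variables, the parameter $a$ appears only in $b_\theta$, in the kernel and in the Jacobians. The $a$-derivatives of the new kernel are $O(k(x-y))$. So $A$ is smooth, with bounds uniform over $\mathcal M$.

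Let $g=\vartheta_a-\vartheta_{-a}$, with $a>0$. We have the identity
\[
\mathcal A(\max(\vartheta_a,\vartheta_{-a}))+\mathcal A(\min(\vartheta_a,\vartheta_{-a}))=A(a)+A(-a)-\langle g_+,\I g_-\rangle .
\]
By minimality,
\begin{equation}\label{eq:CSV}
\langle g_+,\I g_-\rangle\le A(a)+A(-a)-2A(0)=a^2A''(0)+O(a^3).
\end{equation}
Thus $\|g_+\|_1\|g_-\|_1\le Ca^2$. Since also $|\int g|\le Ca$, we get $\|g\|_1\le Ca$. Choosing $\phi=1$ on $B_{3/2}$ gives $|\partial_e\theta|(B_1)\le C$. The first claim follows by dilation invariance.

As $a\to0$ along a subsequence, $g_\pm/(2a)$ converge weakly to measures $m_\pm\ge0$ with $m_+-m_-=\phi\mu$. Hence $m_\pm\ge\phi\mu_\pm$. By lower semicontinuity, \eqref{eq:CSV} gives $4\langle\phi\mu_+,\I(\phi\mu_-)\rangle\le A''(0)$. The left-hand side here is that of \eqref{eq:stab}.

If $\vartheta$ were smooth, the first two derivatives of $\vartheta_a$ at $0$ would be $\phi\mu$ and $\phi\,\partial_e(\phi\mu)$. An integration by parts would give
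\[
A''(0)=\int\phi^2\partial_eb_\theta\,d\mu+\iint N_\phi\,d\mu\,d\mu+\int(b_\theta+\I\vartheta)\,\phi\,\partial_e\phi\,d\mu .
\]
This identity extends to our $\vartheta$ by mollification, with $b_\theta$ kept fixed. Indeed, $N_\phi$ is bounded and continuous off the diagonal, and $\mu$ has no atoms. The last integral vanishes, because $u=0$ on $B_2\cap\supp\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nondeg}}
An integration by parts and \eqref{eq:M1} show that
\begin{equation}\label{eq:annuli}
\Big|\int_{S}\frac{d\mu(y)}{|y|^2}\Big|\le C\qquad\text{for every annulus $S$ centred at }0.
\end{equation}
For small $r$, let $S_r=\{r\le|x|\le1\}$. In \eqref{eq:stab} we take $\phi(x)=1/|x|$ on $S_r$. We require $\phi\le C/r$ and $|\nabla\phi|\le C/r^2$ on $B_r$, and we take $\phi$ independent of $r$ outside $B_1$. All bounds below are uniform in $r$ and use $|\mu|(B_s)\le Cs^2$.

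First, $\int\phi^2\partial_eb_\theta\,d\mu=\partial_eb_\theta(0)\int\phi^2d\mu+O(1)=O(1)$ by \eqref{eq:annuli}.

Next, the complement of $S_r\times S_r$ contributes $O(1)$ to $\iint N_\phi\,d\mu\,d\mu$. This is clear for the pairs with both points in $B_{4r}$, where $N_\phi\le Cr^{-4}$, and for those with both points outside $B_{1/4}$. Up to symmetry, the remaining pairs form the two product sets
\[
\{|x|<r,\ |y|\ge4r\}\qquad\text{and}\qquad\{r\le|x|<\tfrac14,\ |y|>1\}.
\]
On these sets,
\[
N_\phi(x,y)=\frac{\phi(x)^2}{4\pi^2|y|^2}+O\Big(\frac1{\max(|x|,r)\,|y|^3}\Big).
\]
The first term has a bounded integral by \eqref{eq:annuli}. The second has a bounded integral against $|\mu|\otimes|\mu|$.

Finally, let $\hat x=x/|x|$. Since $|x-y|^2=(|x|-|y|)^2+2|x||y|(1-\hat x\cdot\hat y)$, on $S_r\times S_r$ we have
\[
N_\phi(x,y)=\frac1{4\pi^2|x|^2|y|^2}-\frac{k(x-y)}{|x||y|}(1-\hat x\cdot\hat y).
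\]
The first term again contributes $O(1)$ by \eqref{eq:annuli}. The measure on the left of \eqref{eq:stab} is non-negative, so we may restrict it to $S_r\times S_r$. We obtain
\[
\iint_{S_r\times S_r}\frac{k(x-y)}{|x||y|}\big(d|\mu|\,d|\mu|-\hat x\cdot\hat y\,d\mu\,d\mu\big)\le C .
\]
Letting $r\to0$, we conclude that, for every $e$,
\begin{equation}\label{eq:finite}
\iint_{B_1\times B_1}\frac{1-|\hat x\cdot\hat y|}{|x|\,|y|\,|x-y|^2}\,d|\partial_e\theta|(x)\,d|\partial_e\theta|(y)<\infty .
\end{equation}

Let $(u_0,\theta_0)\in\mathcal M$ be a limit point of the dilations of $(u,\theta)$ as the scale tends to $0$. The integral in \eqref{eq:finite} is scale invariant, and its part over $B_s\times B_s$ tends to $0$ with $s$. Its kernel is continuous and positive on the open set of linearly independent pairs. By lower semicontinuity, $|\partial_e\theta_0|\otimes|\partial_e\theta_0|$ vanishes on that set. So $\partial_e\theta_0$ is carried by a line. But the derivative of a $BV$ function on $\R^3$ does not charge $\mathcal H^2$-null sets. Hence $\partial_e\theta_0=0$ for all $e$, and $\theta_0$ is constant. This is the desired contradiction.\qed

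\section{Analyticity of the Fermi surface}\label{sec:7}
We prove Proposition \ref{prop:ana} by the method of Lemma \ref{lem:ana}, now with translations along the surface. Fix $0<\beta<\beta_1<\beta_0$. Let $C^\varpi$ and $C^{1,\varpi}$ be the H\"older-type spaces with modulus $\varpi(t)=t^\beta/|\log t|$, $t\le\frac12$. For functions of $x=(x',x_3)$ we use the tangential norms
\[
|w|_\beta=\sup_{x_3}\|w(\cdot,x_3)\|_{C^\beta},\qquad|w|_{1,\beta}=\sup_{x_3}\|w(\cdot,x_3)\|_{C^{1,\beta}} .
\]
In this section $\partial$ stands for $\partial_1$ or $\partial_2$. We write $\Delta_hw=w(\cdot+h)-w$ for horizontal vectors $h$, and $D_R$ for the disc of radius $R$ in $\R^2$.

\begin{lemma}\label{lem:T}
Let $\Xi:\R^3\to\CC^3$ satisfy $\|\nabla\Xi-1\|_\infty\le\frac14$, and let $\Phi$ be supported in $B_{1/4}$. Then $|\mathcal T[\Xi,\Phi]|_{1,\beta}\le C|\Phi|_{1,\beta}$ on $B_{1/4}$, where $C$ depends only on $\beta$ and on a bound for $\|\nabla\Xi\|_{C^\varpi}$.
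\end{lemma}
\begin{proof}
Let $\Theta_y(x)=(\Xi(x+y)-\Xi(x))/|y|$, so that $|\Theta_y|_\beta\le\|\nabla\Xi\|_{C^\beta}$. We have $\mathcal T[\Xi,\Phi](x)=\int k(\Theta_y)\Phi(x+y)|y|^{-2}dy$, and
\begin{equation}\label{eq:dT}
\partial\mathcal T[\Xi,\Phi](x)=\int k(\Theta_y)\frac{\partial\Phi(x+y)}{|y|^2}\,dy+\int\nabla k(\Theta_y)\cdot\frac{\partial\Xi(x+y)-\partial\Xi(x)}{|y|^3}\,\Phi(x+y)\,dy .
\end{equation}
Only the last integral needs an argument. It is controlled by the estimate
\begin{equation}\label{eq:log}
\Big|\int_{|y|\le1/2}m(\cdot,y)\,\frac{u(\cdot+y)-u}{|y|^3}\,dy\Big|_\beta\le C\,\|u\|_{C^\varpi}\sup_y|m(\cdot,y)|_\beta .
\end{equation}
To prove \eqref{eq:log}, apply $\Delta_h$. When it falls on $m$, use the integrability of $|y|^{\beta-3}$. When it falls on $u$, use
\[
|\Delta_hu(x+y)-\Delta_hu(x)|\le2\|u\|_{C^\varpi}\,\varpi(\min(|y|,|h|)),\qquad
\int_{|y|\le1/2}\frac{\varpi(\min(|y|,|h|))}{|y|^{3}}\,dy\le C|h|^\beta .\qedhere
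\]
\end{proof}

\subsection{A holomorphic equation}
Fix a small $R$ and let $\mathcal C=D_R\times(-R,R)$. Choose $\zeta,\tilde\zeta\in C_c^\infty((-R,R);[0,1])$ with $\zeta=1$ on $[-\frac R2,\frac R2]$, $|\zeta'|\le4/R$, and $\tilde\zeta=1$ on $\supp\zeta$. Cut $f$ off outside $D_R$, so that $R^{-1}\|f\|_\infty+\|\nabla f\|_\infty\le CR^{\beta_0}$. Let $\mathcal C'=D_{R/2}\times(-R',R')$, where $R'<R$ and $\supp\tilde\zeta\subset(-R',R')$. Let $\psi\in C_c^\infty(\mathcal C;[0,1])$ equal $1$ near $\overline{\mathcal C'}$.

A radius $r\ll R$ will be chosen below. Take $\chi\in C_c^\infty(D_r)$ with $\chi(0)=1$, and set $\mathcal C_r=\overline{D_r}\times\supp\tilde\zeta$. Let $\mathsf X$ be the complex Banach space of pairs $(g,v)$, where $g$ is a scalar function supported in $\overline{D_r}$ and $v$ is a continuous $\mathcal B(\mathfrak h)$-valued function supported in $\mathcal C_r$, with the norm
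\[
\mathcal N=\|g\|_{C^{1,\varpi}}+|v|_{1,\beta}.
\]
For $a\in\CC^2$, define
\[
\Xi_{a,g}(x)=\big(x'+a\chi(x')\tilde\zeta(x_3),\ x_3+(f+g)(x')\zeta(x_3)\big).
\]
For small $R$ and small $(a,g)$ we have $\|\nabla\Xi_{a,g}-1\|_\infty\le\frac14$. Since $\zeta\tilde\zeta'=0$, the Jacobian is
\[
J_{a,g}=(1+\tilde\zeta\,a\cdot\nabla\chi)\big(1+(f+g)\zeta'\big),
\]
and it contains no derivative of $f+g$. Put $\Xi_0=\Xi_{0,0}$, $w_0=W\circ\Xi_0$ and $W_{\rm out}=W-\I((\psi\circ\Xi_0^{-1})\gamma)$. The map $\Xi_0$ preserves $\mathcal C$, and $p\circ\Xi_0=\one_{\{x_3<0\}}$ there.

We claim that $|w_0|_{1,\beta_1}$ is finite on compact subsets of $\mathcal C$. For $(\I p)\circ\Xi_0$ this follows from \eqref{eq:change} and Lemma \ref{lem:T} with exponent $\beta_1$, after removing a smooth term by a cut-off. By \eqref{eq:incr}, $w_0$ then has uniform tangential Taylor expansions with remainder $O(|h|^{1+\beta_1})$, which proves the claim.

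Extend $\Pi$ and $\Pi_<$ as Riesz projectors of $H[\xi,w]$. Writing $\Xi=\Xi_{a,g}$ and $w=w_0+v$, we set
\begin{align*}
\Phi&=\psi J_{a,g}\big(\Pi_<[\Xi,w]+\one_{\{x_3<0\}}\Pi[\Xi,w]\big),\\
\mathcal F_1(a,g,v)&=w-W_{\rm out}\circ\Xi-\mathcal T[\Xi,\Phi]&&\text{on }\mathcal C',\\
\mathcal F_2(a,g,v)&=\tfrac1n\Tr\big(H[\Xi,w]\,\Pi[\Xi,w]\big)-\nu&&\text{on }D_{R/2}\times\{0\}.
\end{align*}
We measure both components of $\mathcal F=(\mathcal F_1,\mathcal F_2)$ in the norm $|\cdot|_{1,\beta}$. By Lemmas \ref{lem:W} and \ref{lem:T}, $\mathcal F$ is bounded near the origin of $\CC^2\times\mathsf X$. Its value at each point $x$ is holomorphic in $(a,g,v)$. By Cauchy's formula, $\mathcal F$ is holomorphic.

For small real $a$, let
\[
g_a=f(\cdot+a\chi)-f,\qquad v_a=W\circ\Xi_{a,g_a}-w_0 .
\]
The diffeomorphism $\Xi_{a,g_a}$ equals $\Xi_0$ off $\mathcal C_r$. It maps $\{x_3=0\}$ onto the graph of $f$, and $\{x_3<0\}$ onto the subgraph. So $\mathcal F(a,g_a,v_a)=0$ by \eqref{eq:change}.

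The functions $g_a$ are bounded in $C^{1,\beta_0}$, and the $v_a$ are bounded in $|\cdot|_{1,\beta_1}$. Indeed, for $|x_3|\le R/2$ we have $W(\Xi_{a,g_a}(x))=w_0(x'+a\chi(x'),x_3)$. For $|x_3|\ge R/2$, the point $\Xi_{a,g_a}(x)$ stays away from $F$, in a region where $W$ is analytic. Since $g_a$ and $v_a$ tend to $0$ uniformly, interpolation gives $(g_a,v_a)\to0$ in $\mathsf X$ as $a\to0$.

As $g_a(0)=f(a)$, Proposition \ref{prop:ana} now follows from Lemma \ref{lem:IFT} and the next lemma.

\subsection{Ellipticity of the linearization}
\begin{lemma}
Let $T=(T_1,T_2)$ be the differential of $\mathcal F$ with respect to $(g,v)$ at the origin. If $r$ is small enough, then $\mathcal N\le C\|T(g,v)\|$ on $\mathsf X$.
\end{lemma}
\begin{proof}
Constants are independent of $r$, and $o(\mathcal N)$ denotes a quantity bounded by $\eps(r)\mathcal N$, where $\eps(r)\to0$ as $r\to0$. Because of the small supports,
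\[
\|g\|_{C^{1,\beta}}+|v|_\beta\le C\mathcal N/|\log r|=o(\mathcal N).
\]

\textbf{Step 1: the leading term.} Let $\Phi_0$ be the value of $\Phi$ at $(a,g,v)=0$, and denote variations by a dot. Then $\dot\Xi=g\zeta e_3$ and $|\dot\Theta_y|_\beta=o(\mathcal N)$. The function $\dot\Phi$ is supported in $\mathcal C_r$, with $|\dot\Phi|_{1,\beta}\le C\mathcal N$ and $|\dot\Phi|_\beta=o(\mathcal N)$. Also $\sup_x\int_{\mathcal C_r}k(x-y)\,dy\to0$ as $r\to0$. We linearize \eqref{eq:dT}. By these bounds and \eqref{eq:log}, all terms containing $\dot\Theta_y$, $\dot\Phi$ or $\partial\dot\Phi$ are $o(\mathcal N)$ in $|\cdot|_\beta$. So is the term coming from $W_{\rm out}$. With $u=\partial g$, we are left with
\[
|\partial v-\partial T_1(g,v)-\mathcal Su|_\beta=o(\mathcal N),\qquad
\mathcal Su(x)=\int\partial_3k(\Theta_y)\,\frac{(\zeta u)(x+y)-(\zeta u)(x)}{|y|^3}\,\Phi_0(x+y)\,dy .
\]
By \eqref{eq:log}, it follows that
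\begin{equation}\label{eq:vbound}
|v|_{1,\beta}\le C\|T(g,v)\|+C\|g\|_{C^{1,\varpi}}+o(\mathcal N).
\end{equation}
On $\{x_3=0\}$ we have $T_2(g,v)=\frac1n\Tr[\Pi_0(c\,\ba\cdot e_3\,g-\alpha v)]$, where $\Pi_0=\Pi[\Xi_0,w_0]$ is $C^{1,\beta}$. Hence the scalar function $s(x')=\frac1n\Tr[\Pi_0\,\mathcal Su](x',0)$ satisfies
\begin{equation}\label{eq:sbound}
\|s\|_{C^\beta}\le C\|T(g,v)\|+o(\mathcal N).
\end{equation}

\textbf{Step 2: freezing the coefficient.} For $x=(x',0)$, the function $s$ has the form in \eqref{eq:log}, with $\zeta u$ in place of $u$ and
\[
m(x,y)=\tfrac1n\,\partial_3k(\Theta_y(x))\Tr[\Pi_0(x)\Phi_0(x+y)]=m_0(y)+O(|x|^\beta+|y|^\beta),\qquad m_0(y)=\frac{(y_3)_-}{\pi^2|y|}\ge0.
\]
Here we used $\nabla\Xi_0(0)=1$ and $\Pi\,\Pi_<=0$. For $|h|\le2r$ and $|x'|\le3r$, we deduce
\begin{equation}\label{eq:frozen}
\Delta_hs(x')=\int_{|y|<R/2}m_0(y)\,\frac{\Delta_hu(x'+y')-\Delta_hu(x')}{|y|^3}\,dy+o(\mathcal N)|h|^\beta .
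\end{equation}
Indeed, the error $O(|x|^\beta)$ contributes at most $Cr^\beta\mathcal N|h|^\beta$, as in the proof of \eqref{eq:log}. The error $O(|y|^\beta)$, the region $|y|\ge R/2$ and the term containing $\Delta_hm$ contribute at most $C\|u\|_{C^\beta}|h|^\beta$.

\textbf{Step 3: maximum principle.} Choose $x'$ where $|\Delta_hu|$ is maximal; we may take $|x'|\le3r$. After multiplying $(g,v)$ by a phase, $\Delta_hu(x')=\|\Delta_hu\|_\infty$. The real part of the integrand in \eqref{eq:frozen} is then non-positive, so we may discard the region $|y|<2|h|$. With $K_h(y)=m_0(y)|y|^{-3}\one_{\{2|h|<|y|<R/2\}}$, we obtain
\[
\|\Delta_hu\|_\infty\int K_h\le|\Delta_hs(x')|+\Big|\int K_h(y)\,\Delta_hu(x'+y')\,dy\Big|+o(\mathcal N)|h|^\beta .
\]
On the left, $\int K_h=\frac1\pi\log\frac R{4|h|}\ge c_0\big|\log|h|\big|$. The integral on the right equals
\[
\int\big(K_h(y-h)-K_h(y)\big)\big(u(x'+y')-u(x')\big)\,dy=O\big(\|u\|_{C^\beta}|h|^\beta\big)=o(\mathcal N)|h|^\beta .
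\]
By \eqref{eq:sbound}, $\|\Delta_hu\|_\infty\le(C\|T(g,v)\|+o(\mathcal N))\,\varpi(|h|)$ for $|h|\le2r$. The same bound holds for larger $h$, because $u$ is supported in $\overline{D_r}$. Thus $\|g\|_{C^{1,\varpi}}\le C\|T(g,v)\|+o(\mathcal N)$. Together with \eqref{eq:vbound}, this proves the lemma.
\end{proof}

\section{Proof of the second-order inequality}\label{sec:8}
It remains to prove Theorem \ref{th:second}. As in \cite{Sere,Meng,CM}, we move $\gamma+h$ back to the constraint set. We do this with an isometry, which preserves the charge, and we estimate the correction in $L^2(\T)$.

Let $h$ be carried by $S$, and let $P=\one_{(0,\infty)}(H)$. For $A\in Y$, write $\|A\|_2^2=\int_\T\|A(\xi)\|^2d\xi$. Let $\mathcal J$ be the integral operator on $\T$ with kernel $\dist(\xi,\eta)^{-2}$. By \eqref{eq:V},
\begin{equation}\label{eq:J}
\|V_{h'}(\xi)\|\le C\,\mathcal J\big(\|h'\|_{X(\cdot)}\big)(\xi),\qquad h'\in X\cap Y.
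\end{equation}
The kernel of $\mathcal J^2$ is $O(\dist(\xi,\eta)^{-1})$. So $\mathcal J^2$ maps $L^2$ to $L^\infty$, and $\|V_h\|_2^2\le C\mathcal R(h)$. The operator $\mathcal J\one_S$ has norm at most $C|S|^{1/3}$ on $L^\infty$. The same is true on $L^2$, by the Hardy--Littlewood--Sobolev inequality.

\textbf{Step 1: rotation of the positive subspace.} By Assumption \ref{ass}, $C^{-1}|\D|\le|H|\le C|\D|$. For small $A\in Y$, let $P_A=\one_{(0,\infty)}(H+\alpha A)$. Then
\[
R_A:=P_A-P=\frac1{2\pi}\sum_{j\ge1}(-\alpha)^j\int_\R(H-it)^{-1}\big[A(H-it)^{-1}\big]^j\,dt .
\]
We have
\begin{equation}\label{eq:pi}
\int_\R\big\||H|^{1/2}(H-it)^{-1}\varphi\big\|^2dt=\pi\|\varphi\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $|H|^{1/2}R_A$ is therefore, in each fiber, a norm-convergent power series in $A(\xi)$, uniformly in $\xi$. The operator $R_A^2$ commutes with $P$ and $P_A$, and $PP_AP=(1-R_A^2)P$. Hence
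\[
U_A=P_AP(1-R_A^2)^{-1/2}=P(1-R_A^2)^{1/2}+(1-P)R_AP(1-R_A^2)^{-1/2}
\]
maps $\operatorname{Ran}P$ isometrically into $\operatorname{Ran}P_A$. Its linear term in $A$ is $\dot P(A)P$, and $P\dot P(A)P=0$. Define $b_A$ and $b'_A$ by
\[
U_A(\gamma+h)U_A^*=\gamma+h+b_A,\qquad b_A=\dot P(A)\gamma+\gamma\dot P(A)+b_A' .
\]
The fibers of $\gamma$ and $\gamma+h$ have bounded rank and bounded energy. So, for small $A$ and $A'$,
\begin{gather}
\|b_A\|_{X(\xi)}+\|\dot P(A)\gamma\|_{X(\xi)}\le C\|A(\xi)\|,\qquad\big|\Tr[H(\xi)b_A(\xi)]\big|\le C\|A(\xi)\|^2,\label{eq:b1}\\
\|b'_A-b'_{A'}\|_{X(\xi)}\le C\big(\|A\|_Y+\|A'\|_Y+\one_S(\xi)\big)\|A(\xi)-A'(\xi)\|.\label{eq:b2}
\end{gather}
The trace in \eqref{eq:b1} is of second order because the linear part of $b_A$ is off-diagonal with respect to $P$.

\textbf{Step 2: self-consistency.} We solve $A=V_{h+b_A}$, that is,
\[
A=(1-\mathcal K)^{-1}\big(V_h+V_{b'_A}\big).
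\]
Suppose that $|S|$ is small. By \eqref{eq:J} and \eqref{eq:b2}, the right-hand side is a contraction of a ball of radius $C|S|^{1/3}$ in $Y$. Let $A$ be its fixed point.

By \eqref{eq:J} and \eqref{eq:b1}, $\mathcal K$ is dominated by $C\mathcal J$. The identity $(1-\mathcal K)^{-1}=1+\mathcal K+(1-\mathcal K)^{-1}\mathcal K^2$ then shows that $(1-\mathcal K)^{-1}$ is bounded for $\|\cdot\|_2$. Therefore $\|A\|_2\le C\|V_h\|_2+C|S|^{1/3}\|A\|_2$, and so $\|A\|_2^2\le C\mathcal R(h)$.

\textbf{Conclusion.} The state $\gamma'=\gamma+h+b_A$ has mean-field operator $H+\alpha A$. Hence $\gamma'\in\Gamma_q^+$, and
\[
0\le\mathcal E(\gamma')-\mathcal E(\gamma)=\tTr[Hh]+\frac\alpha2\tTr[V_hh]+\tTr[Hb_A]+\frac\alpha2\tTr[(V_h+A)b_A].
\]
The last two terms are $O(\mathcal R(h))$ by \eqref{eq:b1}. By \eqref{eq:V}, $\int_\T\Tr[V_hh]=-\mathcal X(h)+O(\|h\|_X^2)$, and $\|h\|_X^2\le C\mathcal R(h)$. Since $\tTr\,h=0$, this gives \eqref{eq:second}.\qed

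\appendix
\section{Estimates on the mean-field operator}\label{app:A}
\begin{proof}[Proof of Lemma \ref{lem:W}]
Part 1 is a variant of \cite[Lemma A.1]{CM}. By \eqref{eq:cov} we may take $\xi\in Q_\ell^*$. For $\eta\in Q_\ell^*$, write $h(\eta)=\sum_i\kb{\varphi_i}{\psi_i}$ with $\sum_i\|\varphi_i\|_{H^{1/2}}\|\psi_i\|_{H^{1/2}}\le C\|h\|_{X(\eta)}$. Kato's inequality gives $\|\rho_h*G_\ell\|_\infty\le C\|h\|_X$. If $K\in\Lambda^*$ and $|\eta+K-\xi|\ge\pi/\ell$, then $k(\xi-\eta-K)\le C(1+|K|^2)^{-1}$. For unit vectors $u,v\in\mathfrak h$, the embeddings $L^{6/5}\subset H^{-1}$ and $H^{1/2}\subset L^3$ give
\[
\sum_{K\in\Lambda^*}\frac{|\langle u,h(\eta+K)v\rangle|}{1+|K|^2}\le C\sum_i\|u^*\varphi_i\|_{H^{-1}}\|v^*\psi_i\|_{H^{-1}}\le C\|h\|_{X(\eta)} .
\]
Integration in $\eta$ proves \eqref{eq:V}.

For part 2, let $\psi=1$ near $\xi_0$. For complex $\xi$ close to $\xi_0$, we have $|k(\xi-\eta)|\le Ck(\xi_0-\eta)$ wherever $\psi(\eta)\ne1$. Since $\gamma\ge0$, the Cauchy--Schwarz inequality gives
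\[
\int k(\xi_0-\eta)\,|\langle u,\gamma(\eta)v\rangle|\,d\eta\le\|W(\xi_0)\|\,\|u\|\,\|v\|.
\]
So $\I((1-\psi)\gamma)$ is bounded and weakly holomorphic near $\xi_0$, hence holomorphic. Part 3 follows from part 2 and the bound $\int_B|k(\xi-y)-k(\eta-y)|\,dy\le C_B\,s|\log s|$, valid for every ball $B$.
\end{proof}

\begin{lemma}
Assumption \ref{ass} holds for the ground states of \cite[Section 2.3]{CMPS}, and for those of \cite[Theorem 2.5]{CM}.
\end{lemma}
\begin{proof}
The first two properties belong to the existence theory of \cite{CMPS}; see also \cite[Theorems 2.3 and 3.1]{CM}. That theory provides constants $\kappa<1$, $\lambda_0\ge1-\kappa$ and $C_{EE}$ such that
\[
|H|\ge(1-\kappa)|\D|,\qquad|H|\ge c^2\lambda_0,\qquad\|V_h\|_Y\le C_{EE}\max\{c^{-1}\|h\|_X,\|h\|_Y\};
\]
see \cite[Lemmas A.1 and A.2]{CM}. By \eqref{eq:pi}, $\||\D|^{1/2}\dot P(A)\|\le\frac{\alpha}{2c}((1-\kappa)\lambda_0)^{-1/2}\|A\|_Y$. Hence
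\[
\|\mathcal K\|\le\frac{\alpha C_{EE}\max\{1,\tau\}}{c^2\sqrt{(1-\kappa)\lambda_0}},\qquad
\tau:=\fint_\T\big\|\gamma(\xi)|\D(\xi)|^{1/2}\big\|_{\mathfrak S_1}d\xi\le\sqrt{q\|\gamma\|_X}\le q\sqrt{\frac{\nu}{1-\kappa}} .
\]
In \cite{CMPS} one has $c=1$, to which the general case reduces by a dilation. There $\nu\le e_0$ for an explicit constant $e_0$. With $q^+=\max\{q,1\}$, the hypotheses of the existence theorem are $\kappa+\frac\alpha2C_{EE}q^+<1$ and
\[
\frac{\alpha C_{EE}}{\sqrt{(1-\kappa)\lambda_0}}\Big(q^+\max\Big\{1,\frac{e_0q}{1-\kappa-\frac\alpha2C_{EE}q^+}\Big\}\Big)^{1/2}<1 .
\]
They imply $\|\mathcal K\|<1$. Under the hypotheses of \cite[Theorem 2.5]{CM}, one has $c\ge1$, $\kappa\le\frac12$, and there is $R>1$ with $\tau\le cR$ and $4\alpha C_{EE}R\le c$; see the proofs of \cite[Lemmas 4.6 and 4.7]{CM}. Then $\|\mathcal K\|\le\frac12$.
\end{proof}

\section{Analytic dependence on a parameter}
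We use the following form of the analytic implicit function theorem, in which surjectivity is replaced by the existence of solutions.

\begin{lemma}\label{lem:IFT}
Let $\mathsf X,\mathsf Y$ be complex Banach spaces, and let $\mathcal F:\CC^d\times\mathsf X\to\mathsf Y$ be holomorphic near $(0,0)$. Assume that $T=\partial_u\mathcal F(0,0)$ satisfies $\|Tu\|\ge c_0\|u\|$. Suppose that $\mathcal F(a,u_a)=0$ for small $a\in\R^d$, and that $u_a\to u_0=0$ as $a\to0$. Then $a\mapsto u_a$ is real-analytic near $0$.
\end{lemma}
\begin{proof}
Write $\mathcal F(a,u)=Tu-N(a,u)$, so that $N(0,0)=0$ and $\partial_uN(0,0)=0$. Near the origin, $\|\mathcal F(a,u)-\mathcal F(a,u')\|\ge\frac{c_0}2\|u-u'\|$. So small solutions are unique, and $u_a=O(|a|)$.

Suppose that $u_a=P_m(a)+O(|a|^{m+1})$, where $P_m$ is a polynomial of degree at most $m$. Then $Tu_a=N(a,P_m(a))+O(|a|^{m+2})$ has a polynomial expansion of order $m+1$. Its coefficients lie in the closed subspace $\operatorname{Ran}T$, as one sees in the quotient $\mathsf Y/\operatorname{Ran}T$. By induction, $u_a$ has an expansion $\sum_{m\ge1}u^{(m)}(a)$ in homogeneous polynomials to all orders, and this series formally solves $Tu=N(a,u)$.

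The multilinear Taylor coefficients of $N$, of degree $i$ in $a$ and $j$ in $u$, have norm at most $C^{i+j}$. By induction, $\|u^{(m)}(a)\|\le y_m|a|^m$, where $y(t)=\sum_{m\ge1} y_mt^m$ is the analytic solution of the scalar equation
\[
c_0\,y=\sum_{(i,j)\ne(0,0),(0,1)}C^{i+j}t^iy^j .
\]
The series therefore converges near $0$, and its sum is $u_a$ by uniqueness.
\end{proof}

\end{document}
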